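\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\pr}{\mathbb{P}}

\begin{document}

\title[Double points with a given Hilbert function]{The largest number of double points with a given Hilbert function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D(H)$ be the largest number of double points in a scheme of double and reduced points in $\pr^2$ with Hilbert function $H$. Carlini, Catalisano, Guardo and Van Tuyl gave a lower bound for $D(H)$. We determine $D(H)$ exactly for almost all $H$, and up to an absolute constant factor for every $H$. In particular, we classify the Hilbert functions of double points outside a set of density zero. Among the Hilbert functions of degree $3d$, the proportion attained by $d$ double points tends to $1/(2e)$.
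\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field of characteristic zero, and $R$ is the homogeneous coordinate ring of $\pr^2$. A scheme $Z=m_1P_1+\cdots+m_nP_n$, with ideal $I_Z=\bigcap I_{P_i}^{m_i}$, is a \emph{scheme of double and reduced points} if each $m_i$ is $1$ or $2$. Its Hilbert function is $H_Z(t)=\dim (R/I_Z)_t$.

A function $H$ is \emph{valid} if it is the Hilbert function of a zero-dimensional subscheme of $\pr^2$. Put $\Delta H(t)=H(t)-H(t-1)$. The \emph{type} of $H$, or of the scheme, is the list $\lambda=(\lambda_1,\dots,\lambda_\alpha)$ of the nonzero numbers
\[\lambda_i=\#\{t\mid \Delta H(t)\ge i\},\]
and its \emph{degree} is $N=\sum\lambda_i$. We set $\lambda_i=0$ for $i>\alpha$. By Geramita, Maroscia and Roberts \cite{GMR}, the type gives a bijection between valid functions of degree $N$ and partitions of $N$ into distinct parts, and every valid function is attained by reduced points.

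Much less is known about double points. General double points are covered by the theorem of Alexander and Hirschowitz \cite{AH}. Geramita, Migliore and Sabourin \cite{GMS} and Cooper, Harbourne and Teitler \cite{CHT} treat large families supported on lines, and Geramita, Harbourne and Migliore \cite{GHM1,GHM2} give complete lists for at most nine points. Carlini, Catalisano, Guardo and Van Tuyl \cite{CCGV} proposed to fix $H$ and make the number of double points as large as possible.

\begin{question}\label{q}
Let $H$ be valid of degree $N$. What is the largest number $D(H)$ of double points in a scheme of double and reduced points with Hilbert function $H$? In particular \cite[Question 1.1]{CCGV}, when is $D(H)=\lfloor N/3\rfloor$?
\end{question}

The lower bound of \cite[Theorem 3.9]{CCGV} is
\begin{equation}\label{old}
D(H)\ge\sum_{i=1}^{\alpha-1}\min\left\{\left\lfloor\frac{(\lambda_i-i+1)_+}{2}\right\rfloor,\ \#\{k>i\mid\lambda_k\ge i\}\right\},
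\end{equation}
where $x_+=\max\{x,0\}$. It comes from placing double points at nodes of a union of $\alpha$ lines, so it never exceeds $\binom\alpha2$.

Say that a property holds for \emph{almost all} $H$ if the proportion of valid functions of degree $N$ having it tends to $1$ as $N\to\infty$. Our main result (Theorem \ref{main}) answers Question \ref{q} for almost all $H$:
\[D(H)=\left\lfloor\frac{N-w(H)}{3}\right\rfloor .\]
Here $w(H)$ is an explicit number read off from the large parts of $\lambda$ (Definition \ref{defw}), and it is typically $O(N^{1/4})$. Every smaller number of double points occurs too. By comparison, the right side of \eqref{old} is less than $0.88\,N/3$ for almost all $H$. We deduce (Corollary \ref{count}) that the number of Hilbert functions of $d$ double points in $\pr^2$ is asymptotic to
\[\frac{e^{\pi\sqrt d}}{24e\,d^{3/4}}.\]
For every $H$, Theorem \ref{all} determines $D(H)$ within a factor of $15$, whereas \eqref{old} can be too small by an arbitrarily large factor.

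Our schemes combine the double points at nodes from \cite{CCGV} with lines that are used twice, as in \cite{GMS,CHT}. Section 3 turns this into a problem on graphs, and Section 4 gives two families of exact solutions. In Section 5 we show that, for a typical $H$, they can be assembled into a scheme that no other scheme improves upon.

\section{Preliminaries}

We use the same letter for a form and its curve. For a fat point scheme $Z=\sum m_PP$, the residual scheme $Z:F$ defined by $I_Z:F$ is $\sum(m_P-\operatorname{mult}_PF)_+P$.

\begin{theorem}[{\cite[Theorem 1.1]{CHT}}]\label{cht}
Let $Z$ be a fat point scheme, let $\ell_1,\dots,\ell_\alpha$ be lines, possibly repeated, and put $Z_i=Z:\ell_1\cdots\ell_i$. If $Z_\alpha=\emptyset$ and the numbers $\deg(Z_{i-1}\cap\ell_i)$ are positive and strictly decreasing, then they form the type of $Z$.
\end{theorem}

Our upper bounds rest on a theorem of Davis.

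\begin{theorem}[\cite{D}; see also \cite{BGM}]\label{davis}
If $Z\subset\pr^2$ is zero-dimensional and $\Delta H_Z(t-1)=\Delta H_Z(t)=k$ with $0<k<t$, then the forms in $(I_Z)_t$ have a greatest common divisor of degree $k$.
\end{theorem}

Let $Z$ have type $\lambda$. Call $k$ a \emph{break} if $k=0$, $k=\alpha$, or $\lambda_k-\lambda_{k+1}\ge3$. For a break $0<k<\alpha$, Theorem \ref{davis} applies with $t=\lambda_k+k-2$, and we denote the divisor by $F_k$. Let $F_0=1$, and let $F_\alpha$ be any nonzero form in $(I_Z)_\alpha$. Then, for breaks $k\le k'$,
\begin{equation}\label{flag}
\deg F_k=k,\qquad F_k\mid F_{k'},\qquad Z:F_k\text{ has type }(\lambda_{k+1},\dots,\lambda_\alpha).
\end{equation}
Indeed, for $0<k<\alpha$ and $k\le t'\le t$ we have $(I_Z)_{t'}=F_k\cdot(I_{Z:F_k})_{t'-k}$. This gives the divisibility. It also gives $\Delta H_{Z:F_k}(t'-k)=\Delta H_Z(t')-k$, which vanishes at $t'=t$, and the type follows.

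If $C$ is a curve of degree $c$, restriction to a general line shows that $\Delta H_{Z\cap C}\le\min\{\Delta H_Z,c\}$. Hence
\begin{equation}\label{curve}
\deg Z-\deg(Z:C)=\deg(Z\cap C)\le\lambda_1+\cdots+\lambda_c.
\end{equation}

\begin{lemma}\label{square}
Let $Z$ be a scheme of double and reduced points and let $k'<k$ be breaks. If $C^2$ divides $F_k/F_{k'}$ and $c=\deg C$, then
\[\lambda_{k'+1}+\cdots+\lambda_{k'+c}\ge2(\lambda_{k-c+1}+\cdots+\lambda_k).\]
\end{lemma}

\begin{proof}
By \eqref{curve}, the scheme $Y=Z:(F_k/C)$ has degree at least $\lambda_{k-c+1}+\cdots+\lambda_\alpha$. Since $Y:C=Z:F_k$, we get $\deg(Y\cap C)\ge\lambda_{k-c+1}+\cdots+\lambda_k$. The form $F_{k'}C$ divides $F_k/C$, so each point of $Y$ on $C$ is reduced in $Y$ and double in $Z:F_{k'}$. It therefore contributes at least $2$ to $\deg((Z:F_{k'})\cap C)$. Now apply \eqref{curve} to $Z:F_{k'}$.
\end{proof}

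\section{A construction with repeated lines}

All our graphs are simple and have linearly ordered vertices. The \emph{weight} of a vertex is twice its number of later neighbours plus its number of earlier neighbours. Thus each edge contributes $3$ to the total weight.

\begin{definition}
A \emph{pairing} of $\lambda$ is a set of disjoint pairs $(x,y)$ of parts with $x\ge2y$. We call $y=y(x)$ the \emph{partner} of $x$. Parts that are not partners are \emph{leaders}, and we put $y(x)=0$ for an unpaired leader. The \emph{demand} of a leader is $g(x)=x-2y(x)$. We order the leaders from largest to smallest. A graph on the leaders is \emph{admissible} if $x'>y(x)$ for every edge $xx'$ with $x>x'$.
\end{definition}

\begin{proposition}\label{model}
Suppose that the type of $H$ has a pairing and an admissible graph in which no weight exceeds the demand. Then $H$ is the Hilbert function of a scheme of double and reduced points in which the number of double points is $\sum y(x)$ plus the number of edges. The number of reduced points is the total unmet demand.
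\end{proposition}

\begin{proof}
Choose a line $\ell_x$ for each leader $x$, the lines being distinct and no three concurrent. Put a double point at $\ell_x\cap\ell_{x'}$ for each edge $xx'$. On $\ell_x$, away from the other lines, put $y(x)$ double points and one reduced point for each unit of unmet demand of $x$.

Run through the parts in decreasing order, taking the residual with respect to $\ell_x$ both at $x$ and at its partner. By admissibility, the point of an edge $xx'$ with $x>x'$ contributes $2$ at $x$ and $1$ at $x'$, and it has disappeared before either line is used again. The other double points on $\ell_x$ contribute $2$ at $x$ and $1$ at $y(x)$. So the successive intersection degrees are the parts of $\lambda$, and Theorem \ref{cht} applies.
\end{proof}

\begin{example}
Let $\Delta H=(1,2,3,4,4,2,1,1)$, so that $\lambda=(8,5,3,2)$. The pairs $(8,3)$ and $(5,2)$ have demands $2$ and $1$, and one edge meets both. Thus $H$ is the Hilbert function of six double points, while \eqref{old} gives five. For $\lambda=(2n,n)$ we obtain $n$ double points, while \eqref{old} gives one.
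\end{example}

This already gives the order of magnitude of $D(H)$. Let $\nu_k$ be the least number of terms to be deleted from $\lambda_1,\dots,\lambda_k$ so that the rest lie in some interval $[z,2z)$. Then $\nu_0=0$ and $\nu_k-\nu_{k-1}\in\{0,1\}$. Put
\[m(H)=\sum_{k=1}^\alpha(\nu_k-\nu_{k-1})\lambda_k.\]

\begin{theorem}\label{all}
For every valid $H$,
\[\max\left\{\frac23m(H),\ \frac14\binom\alpha2\right\}\le D(H)\le2m(H)+3\binom\alpha2.\]
\end{theorem}

\begin{proof}
If $\nu_k>\nu_{k-1}$, then $\lambda_{\nu_k}\ge2\lambda_k$, since otherwise it would suffice to delete $\nu_k-1$ terms. These pairs $(\lambda_{\nu_k},\lambda_k)$ have distinct first entries and distinct second entries. So they link up into disjoint chains, along which the parts at least halve at each step. Keeping the first, third, \dots\ pair of each chain gives a pairing with $\sum y(x)\ge\frac23m(H)$. Alternatively, use no pairs and take the complete graph on the first $\lfloor\alpha/2\rfloor+1$ parts. This is allowed because $\lambda_i\ge\alpha+1-i$, and it has at least $\frac14\binom\alpha2$ edges. Proposition \ref{model} gives the lower bound.

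Now let $Z$ be a scheme of double and reduced points of type $\lambda$. For a break $k$, let $c_k$ be the total degree of the distinct irreducible curves whose squares divide $F_k$. We claim that $c_k\le2\nu_k$.

Write $\nu_k=a+b$, where $a+1\le k-b$ and $\lambda_{a+1}<2\lambda_{k-b}$. Let $k'=a-a'$ be the last break not exceeding $a$, and let $k''=k-b+b'$ be the first break not less than $k-b$. Consecutive parts differ by $1$ or $2$ away from breaks, so for $1\le i\le k''-k'$,
\begin{align*}
\lambda_{k'+i}&\le\lambda_{a+1}+(a'+1-i)+(a'+1-i)_+,\\
\lambda_{k''+1-i}&\ge\lambda_{k-b}-(b'+1-i)-(b'+1-i)_+.
\end{align*}
Put $n=a'+b'$. If $C^2\mid F_{k''}/F_{k'}$ and $c=\deg C$, then Lemma \ref{square} yields
\[0\le c(2n-1)-3\binom c2+n(n+1),\]
which forces $c\le2n$. Hence $c_k\le k'+(k-k'')+2n\le2\nu_k$, as claimed.

The reduced curve underlying $F_\alpha$ has at most $\binom\alpha2$ singular points. Every other double point of $Z$ lies on a unique component $\Gamma$, and $\Gamma^2\mid F_\alpha$. Let $k$ be the first break with $\Gamma^2\mid F_k$, and let $k^-$ be the preceding break. The point belongs to $Z:F_{k^-}$. By \eqref{curve}, the number of points with a given $k$ is at most
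\[(c_k-c_{k^-})\lambda_{k^-+1}\le(c_k-c_{k^-})(\lambda_k+2\alpha-2).\]
Summation by parts over the breaks gives
\[\sum(c_k-c_{k^-})\lambda_k\le2\sum(\nu_k-\nu_{k^-})\lambda_k\le2m(H).\]
Since $c_\alpha\le\alpha/2$, the upper bound follows.
\end{proof}

\section{Graphs with prescribed weights}

To find $D(H)$ exactly we must meet demands exactly. Call a sequence \emph{realizable} if it lists, in order, the weights of a graph. We use two rounding facts.
\begin{enumerate}
\item[(R1)] If a matrix has entries in $[0,1]$ and integer row and column sums, then some $0$--$1$ matrix has the same sums. This is the integrality theorem for flows.
\item[(R2)] Given reals $x_i$ and integers $g_i$ with $\sum x_i-\sum g_i\in2\mathbb Z$, there are integers $c_i\equiv g_i\pmod2$ with $|c_i-x_i|\le2$ and $\sum c_i=\sum x_i$. To see this, round down within each parity class and then raise some entries by $2$.
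\end{enumerate}

The next proof uses the switching argument for partial Steiner triple systems of Andersen, Hilton and Mendelsohn \cite{AHM}.

\begin{lemma}\label{triples}
Let $b_1,\dots,b_n$ be nonnegative integers with maximum $\beta\ge1$ and sum $S$. If $3\mid S$ and $S\ge\beta(2\beta+9)$, then $(2b_1,\dots,2b_n)$ is realizable.
\end{lemma}

\begin{proof}
It suffices to find triples, no two sharing two vertices, such that vertex $i$ lies in $b_i$ of them. We then join the last vertex of each triple to the other two.

Choose $v\equiv1$ or $3\pmod6$ with $S/\beta-4<v\le S/\beta$. Then $2\beta+5<v\le n$ and $\binom v2\ge\beta(v+4)\ge S$. By Kirkman's theorem \cite{K}, the pairs of a $v$-element set can be partitioned into triples. Keep $S/3$ of these triples. For $k\le v$, the $k$ largest degrees have sum at least $kS/v\ge k\beta$. So the degree vector majorizes $(b_i)$. Up to order, we can therefore reach $(b_i)$ by repeatedly moving one unit of degree from a vertex $x$ to a vertex $y$ of smaller degree.

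To perform such a move, colour a pair disjoint from $\{x,y\}$ red if it forms a triple with $x$, and blue if it forms one with $y$. The colours are two disjoint matchings, and red is the larger. Some component of their union is a path with one more red pair than blue. Interchange $x$ and $y$ in the triples along this path.
\end{proof}

\begin{lemma}\label{clique}
For each $\theta<1$ there is a $g_0$ with the following property. Let $g_1,\dots,g_n\ge g_0$ be integers with maximum $M$ and sum $S$. If $g_1$ is even, $3\mid S$ and $M^2\le\theta S$, then $(g_i)$ is realizable.
\end{lemma}

\begin{proof}
Fix $0<\epsilon<1/10$ with $\theta<1-4\epsilon$. As $g_0\to\infty$, both $n$ and $M$ are $o(S)$. Choose $h\ge4$ with $g_1+\cdots+g_h=(2\epsilon+o(1))S$, and put $S'=\sum_{j>h}g_j$.

Join $i-1$ to $i$ for each $i\le h$ with $g_i$ odd. The first $h$ vertices now have even remaining demands $2b_i$. Joining $4$ to both $1$ and $2$ lowers $T=\sum b_i$ by $3$, so we can arrange that $T\equiv S'\pmod2$. Note that $T=(\epsilon+o(1))S$.

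By (R2) there are integers $c_j\equiv g_j\pmod 2$, for $j>h$, with sum $T$ and $|c_j-g_jT/S'|\le2$. For large $g_0$ we have $0\le c_j\le g_j$ and
\[b_ic_j\le\frac{M^2T}{2S'}+M\le T.\]
Apply (R1) to the matrix $(b_ic_j/T)$. The resulting edges meet the demands of the first $h$ vertices. The other vertices are not joined to each other and have even remaining demands $g_j-c_j\le M$. The sum of these demands is divisible by $3$ and equals $(1-3\epsilon+o(1))S\ge M^2+9M$. Lemma \ref{triples} completes the graph.
\end{proof}

The small parts of a typical $\lambda$ have density $1/2$, and Lemma \ref{clique} does not apply to them. The next lemma shows that an excess on the scale of random fluctuations makes them realizable.

\begin{lemma}\label{small}
There is a constant $\kappa>0$ such that the following holds for all large $u$, with $\delta=\kappa/\sqrt u$. Let $U=\{a_1>\cdots>a_n\}\subset[1,u+4]$ be a set of integers with $a_1$ even, $3\mid\sum a_i$, and
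\[\left|\#(U\cap[1,x])-\tfrac12(1+\delta)x\right|\le2\sqrt u\qquad(0\le x\le u).\]
Then $(a_1,\dots,a_n)$ is realizable.
\end{lemma}

\begin{proof}
The implied constants below are absolute once $u$ is large in terms of $\kappa$. Put $\beta=(1+\delta)/2$ and let $p$ be the largest index with $a_p\ge p$. Then $p\sim u/3$, and $a_j\le p$ for $j>p$. For $i\le p$ put
\[q_i=\#\{j>p\mid a_j\ge i\},\qquad f_i=(2p-i-1)+2q_i-a_i.\]
A bar denotes the mean over $i\le p$. The hypothesis gives
\[a_i=p+(p-i)/\beta+O(\sqrt u),\qquad q_i=\beta(p-i)+O(\sqrt u).\]
Since $1+2\beta-1/\beta=3\delta+O(\delta^2)$, we obtain
\[f_i=3\delta(p-i)+O(\sqrt u),\qquad \bar f=\tfrac32\delta p+O(\sqrt u).\]
For large $\kappa$ it follows that $\sqrt u\le\bar f\le\kappa\sqrt u$. Moreover $f_1$ is even, and
\[\sum f_i=3\binom p2+2\sum_{j>p}a_j-\sum_{i\le p}a_i\equiv0\pmod3.\]
By (R2), choose $g_i\equiv f_i\pmod2$ with $|g_i-\bar f|\le2$ and $\sum g_i=\sum f_i$. Lemma \ref{clique} realizes $(g_i)$. On the first $p$ vertices we place the \emph{complement} of that graph, whose weights are $2p-i-1-g_i$.

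It remains to find a bipartite graph in which each $j>p$ has degree $a_j$ and each $i\le p$ has degree $b_i=q_i+(g_i-f_i)/2$. The estimates above give
\[b_i=(1-3\delta)q_i+3\delta(\bar q+z_i),\qquad z_i=O(u/\kappa),\qquad\sum z_i=0.\]
The set $J=\{j\mid p/3\le a_j\le2p/3\}$ has $|J|\sim u/18$. So for large $\kappa$ the numbers
\[(1-3\delta)\mathbf 1_{i\le a_j}+3\delta\left(\frac{a_j}{p}+\mathbf 1_{j\in J}\frac{z_i}{|J|}\right)\qquad(i\le p<j)\]
lie in $[0,1]$. Their row sums are the $b_i$ and their column sums are the $a_j$. Apply (R1).
\end{proof}

\section{Typical Hilbert functions}

\begin{definition}\label{defw}
For $i\le\alpha$, let $j(i)$ be the least index with $\lambda_{j(i)}\le\lambda_i/2$, and put
\[\eta_i=\lambda_i-2\lambda_{j(i)}-2j(i)+3i+1.\]
Let $\chi=1$ if the first nonpositive term of $\eta_1,\eta_2,\dots$ exists and is odd, and let $\chi=0$ otherwise. Define
\[w(H)=\chi+\sum_{i\le\min\{\alpha,\log N\}}(\eta_i)_+.\]
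\end{definition}

\begin{theorem}\label{main}
\begin{enumerate}
\item[$(i)$] For almost all valid $H$, there is a scheme of $d$ double points and $N-3d$ reduced points with Hilbert function $H$ if and only if $0\le3d\le N-w(H)$.
\item[$(ii)$] Let $H$ be uniformly random of degree $N\to\infty$. The probabilities that $w(H)$ equals $0$, $1$, $2$ tend to $1/(2e)$, $1/(2e)$, $0$, respectively, and $w(H)/N^{1/4}$ is bounded in probability.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{count}
For almost all valid $H$ of degree $3d$, the function $H$ is attained by $d$ double points if and only if $\lambda_1$ is even and $\eta_i\le0$ for all $i\le\log(3d)$. The number of Hilbert functions of $d$ double points is asymptotic to $e^{\pi\sqrt d}/(24e\,d^{3/4})$. The proportion of $H$ with $D(H)=\lfloor N/3\rfloor$ tends to $1/(2e)$ for $3\mid N$, and to $1/e$ for $3\nmid N$.
\end{corollary}

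\begin{proof}
Combine the theorem with the formula $(1+o(1))e^{\pi\sqrt{N/3}}/(4\cdot3^{1/4}N^{3/4})$ for the number of partitions of $N$ into distinct parts \cite{HR}.
\end{proof}

The rest of the section proves Theorem \ref{main}.

\subsection{Random partitions into distinct parts}

Put
\[s=\frac{\sqrt{12N}}{\pi},\qquad\rho(x)=\frac1{1+e^x},\qquad X=0.9\,s\log s.\]
Let $K$ be the number of parts greater than $X$, and write $g_i=\lambda_i-2\lambda_{j(i)}$ for $i\le K$. For an interval $J\subset(0,\infty)$, let $n(J)$ be the number of parts in $J$, and let $\mu(J)=\sum_{k\in J\cap\mathbb Z}\rho(k/s)$. The letter $c$ denotes positive constants.

\begin{proposition}\label{typical}
Almost all $H$ have the following properties.
\begin{enumerate}
\item[$(a)$] For every interval $J$, $\ |n(J)-\mu(J)|\le\sqrt{\mu(J)}\log s+\log^2s$.
\item[$(b)$] For some $u\in[s^{0.6},s^{0.65}]$ there is a set of parts $U\subset[1,u+4]$ which contains all parts less than $u$, is realizable in decreasing order, and omits an even number of parts.
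\item[$(c)$] We have $\lambda_1\le1.01\,s\log s$, and for $i\le K$,
\[\lambda_i-\lambda_{i+1}\ge s^{0.7},\qquad s^{0.2}\le g_i\le s^{0.55},\qquad|\eta_i|\ge s^{0.2}.\]
Moreover $\eta_i<0$ for $\log N<i\le K$.
\end{enumerate}
In addition, Theorem \ref{main}$(ii)$ holds.
\end{proposition}

Note that $(a)$ gives $K\sim s^{0.1}$, $\lambda_{K+1}\sim X$, and $j(i)\le2s^{0.55}$ for $i\le K$.

\begin{proof}
We use Fristedt's conditioning device \cite{F}. Let each positive integer $k$ be a part independently with probability $\rho(k/s)$, and let $T$ be the sum of the parts. Conditioning on $T=N$ gives the uniform distribution, and $\mathbb ET=N+O(s)$.

Write $T=T'+T''$, where $T'$ is the sum of the parts in $(s^{0.7},0.3\,s\log s)$. Then $\operatorname{Var}T'\asymp s^3$ and $\operatorname{Var}T''=o(s^3)$. The variable $T'$ satisfies Lyapunov's central limit theorem, and for $|\theta|\le\pi$,
\[|\mathbb Ee^{\mathrm i\theta T'}|\le\exp\Big(-c\sum_{s\le k\le2s}\sin^2(k\theta/2)\Big)\le\exp(-c\min\{s^3\theta^2,s\}).\]
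Fourier inversion therefore gives the local limit theorem for $T'$. It follows that $\Pr(T=N)\asymp s^{-3/2}$ and that $\Pr(T=N\mid T'')/\Pr(T=N)\to1$ in probability. So conditioning changes the joint law of the parts outside $(s^{0.7},0.3\,s\log s)$ by $o(1)$ in total variation. Events determined by those parts may thus be studied in the independent model.

$(a)$ By Bernstein's inequality, the estimate fails for a given interval with probability at most $\exp(-c\log^2s)$, even if the allowed error is halved. As $\mu((N,\infty))$ is negligible, only polynomially many intervals matter. So $(a)$ holds with probability tending to $1$ in both models.

$(b)$ Fix $l$, and choose even integers $u_1<\cdots<u_l$ in $[s^{0.6},s^{0.65}]$ whose successive ratios tend to infinity. For each of these $u$, consider the process
\[x\longmapsto\frac{2n([1,xu])-xu}{\sqrt u}\qquad(0\le x\le1).\]
Its mean is $O(u^{3/2}/s)=o(1)$. By the invariance principle, the $l$ processes converge jointly to Brownian motions. These are independent, because the variables at one scale contribute negligibly at the next.

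Consider the event that the process stays within $1$ of $\kappa x$ and that $u,u+2,u+4$ are all parts. It has a positive limiting probability that does not depend on $l$, and the $l$ events are asymptotically independent. Since $l$ is arbitrary, for almost all $H$ the event occurs for some even $u\in[s^{0.6},s^{0.65}]$.

Let $U$ consist of the parts below $u$ together with one or two of $u,u+2,u+4$. Choose between one and two so that an even number of parts is omitted. In either case the sum can be made divisible by $3$, and Lemma \ref{small} applies.

$(c)$ The expected number of parts above $1.01\,s\log s$ is $O(s^{-0.01})$. The expected number of pairs of parts within $s^{0.7}$ of each other, the larger exceeding $X$, is $O(s^{-0.1})$. Discard these events, assume $K\le2s^{0.1}$, and condition on the parts above $X$. Put
\[\gamma_i=se^{-\lambda_i/s}\in[s^{-0.01},s^{0.1}],\qquad E_i=\tfrac12g_i\sqrt{\gamma_i/s}\qquad(i\le K).\]
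The windows $[\lambda_i/2-s^{0.6},\lambda_i/2]$ are disjoint and lie below $X$. Each integer in the $i$th window is a part with probability $(1+o(1))\sqrt{\gamma_i/s}$. Hence the bounds on the $g_i$ fail with total probability $O(s^{-0.15})$. Also, any fixed number of the $E_i$ converge to independent exponential variables of mean $1$, and $\Pr(E_i>\gamma_i/2)\le e^{-\gamma_i/3}$. By $(a)$ we have $j(i)=(1+o(1))\sqrt{s\gamma_i}$ uniformly, so
\begin{equation}\label{eta}
\eta_i=2\sqrt{s/\gamma_i}\,\big(E_i-(1+o(1))\gamma_i\big).
\end{equation}

Now average over the parts above $X$. By Poisson approximation, the points $\gamma_i$ marked with the parities of the $\lambda_i$ converge to a Poisson process of intensity $1$ on $(0,\infty)$ with independent fair marks. For fixed $\Gamma$, the probability that some $i$ has $\gamma_i>\Gamma$ and $E_i>\gamma_i/2$ is $O(e^{-\Gamma/3})$. In the limit, the finitely many points below $\Gamma$ almost surely satisfy $E_i\ne\gamma_i$. Letting $\Gamma\to\infty$, we deduce from \eqref{eta} the rest of $(c)$ and the boundedness of $w(H)/\sqrt s$ in probability.

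In the limit, the points with $E_i>\gamma_i$ form a Poisson process of total mass $\int_0^\infty e^{-\gamma}\,d\gamma=1$, independent of the marks. So the probability that all $\eta_i$ with $i\le K$ are negative and $\lambda_1$ has a prescribed parity tends to $1/(2e)$. In that case $w(H)$ is the residue of $\lambda_1$ modulo $2$. Otherwise $(c)$ gives $w(H)\ge s^{0.2}$. This proves Theorem \ref{main}$(ii)$.
\end{proof}

From now on $N$ is large and $H$ satisfies $(a)$--$(c)$. Let $i_0$ be the first index with $\eta_{i_0}<0$. Then $i_0<K$, $\chi\equiv\eta_{i_0}\pmod 2$, and
\[w(H)=\chi+\sum_{i\le K}(\eta_i)_+=O(s^{0.65}).\]

\subsection{Reduced points that cannot be avoided}

\begin{proposition}\label{upper}
Every scheme $Z$ of double and reduced points with $H_Z=H$ has at least $w(H)$ reduced points.
\end{proposition}

\begin{proof}
By $(c)$, the indices $0,\dots,K$ are breaks, and so is $k_i=j(i)-1>K$ for each $i\le K$. Let $\ell_i=F_i/F_{i-1}$. Since $\lambda_i<2\lambda_{k_i}$, Lemma \ref{square} shows that $\ell_i\nmid F_{k_i}/F_i$. In particular, the lines $\ell_1,\dots,\ell_K$ are distinct.

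Among the points of $Z$ on $\ell_i$, let $r_i$ count the reduced points on no earlier line, $a_i$ the double points on exactly one earlier line, and $b_i$ the double points on no earlier line. By \eqref{flag},
\[\lambda_i=\deg((Z:F_{i-1})\cap\ell_i)=r_i+a_i+2b_i,\qquad a_i\le i-1.\]
For a break $k\ge i$, a point counted by $b_i$ either lies on $F_k/F_i$ or belongs to $Z:F_k$. By \eqref{curve}, at most $\lambda_{k+1}$ are of the second kind.

Suppose that $Z$ has fewer than $w(H)$ reduced points. For $h<i\le K$, the line $\ell_h$ must divide $F_{k_i}/F_h$. Otherwise $b_h\le k_i+\lambda_{j(i)}$, and then
\[r_h\ge\lambda_h-\lambda_i-2k_i-K\ge s^{0.7}-5s^{0.55}>w(H).\]
Consequently $F_{k_i}/F_i=\ell_1\cdots\ell_{i-1}G_i$, where $\deg G_i=j(i)-2i$ and $\ell_i\nmid G_i$. Thus
\begin{equation}\label{bi}
b_i\le\lambda_{j(i)}+j(i)-2i,
\end{equation}
which gives $r_i\ge\eta_i$ for all $i\le K$.

Our supposition now forces $\eta_{i_0}$ to be odd, $r_{i_0}=0$, and $r_i=\eta_i$ for $i<i_0$. For such $i$, equality holds in \eqref{bi}. So $G_i$ meets $\ell_i$ in $\deg G_i$ distinct points, all counted by $b_i$. As $\ell_{i+1}\cdots\ell_{i_0}$ divides $G_i$, the point $\ell_i\cap\ell_{i_0}$ is a double point of $Z$ lying on no other $\ell_h$ with $h<i_0$. Hence $a_{i_0}=i_0-1$, and
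\[r_{i_0}\equiv\lambda_{i_0}-i_0+1\equiv\eta_{i_0}\pmod2,\]
a contradiction.
\end{proof}

\subsection{Two auxiliary functions}

We will pair large parts with parts of about half their size, working downwards. We will pair small parts with parts of about twice their size, working upwards. The following functions describe the two processes. Put $\Phi(x)=\int_x^\infty\rho=\log(1+e^{-x})$ and
\[A(x)=\sum_{k\ge0}(-1)^k\Phi(2^kx),\qquad B(x)=\sum_{k\ge1}(-1)^{k-1}\big(\log2-\Phi(2^{-k}x)\big).\]
They satisfy
\begin{equation}\label{AB}
A(x)+A(2x)=\Phi(x),\qquad B(x)+B(2x)=\log2-\Phi(x).
\end{equation}
Estimating alternating series gives
\begin{equation}\label{deriv}
-A'(x)\ge\rho(x)-2\rho(2x)>0\quad(x\ge1),\qquad B'(x)\ge\frac16-\frac x{20}\quad(x>0).
\end{equation}
For the second inequality, use that $\rho(x)-\frac12+\frac x4$ is nonnegative and increasing. The mismatch between the processes is $\Omega=A+B-\frac12\log2$. By \eqref{AB}, $\Omega(2x)=-\Omega(x)$.

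\begin{lemma}\label{numeric}
There is an $x_0\in(1.02,1.03)$ such that $\Omega$ vanishes at $x_0$ and $2x_0$ and is positive between them. The increasing bijection $\psi$ of $[x_0,2x_0]$ defined by $B(\psi(x))=\frac12\log2-A(x)$ satisfies
\[0\le x-\psi(x)\le0.05,\qquad\int_{x_0}^{2x_0}(x-\psi(x))\,|A'(x)|\,dx>0.00255.\]
\end{lemma}

\begin{proof}
Let $\omega=\pi/\log2$. We have
\[-\frac d{dt}\Omega(e^t)=\sum_{k\in\mathbb Z}(-1)^k2^ke^t\rho(2^ke^t)=\sum_{n\text{ odd}}c_ne^{\mathrm in\omega t},\]
where
\[c_n=\frac1{\log2}\int_0^\infty\rho(x)x^{-\mathrm in\omega}\,dx=\frac{2}{\log2}\,\Gamma(1-\mathrm in\omega)\,\zeta(1-\mathrm in\omega).\]
Since $|\Gamma(1+\mathrm iy)|^2=\pi y/\sinh\pi y$ and $|\zeta(1+\mathrm iy)|\le|y|$ for $|y|\ge3$, we get $\sum_{|n|\ge3}|c_n|<10^{-6}$. Thus
\[\Omega(e^t)=a\sin(\omega(t-t_0))+E(t),\qquad|E|,|E'|<10^{-6}.\]
The series for $A$ and the Taylor series $B(x)=\frac x6-\frac{x^2}{40}+\frac{x^4}{3264}-\frac{x^6}{187200}+\cdots$ give, to within $10^{-6}$,
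\[\begin{array}{c|ccc}
x&A(x)&B(x)&\Omega(x)\\\hline
1&0.204148&0.141968&-0.000457\\
\sqrt2&0.163672&0.186887&\phantom{-}0.003985
\end{array}\]
Hence we may take $0.004<a<0.00402$ and $1.025<e^{t_0}<1.026$. With the bounds on $E$ and $E'$, this proves the first assertion.

We have $B(x)-B(\psi(x))=\Omega(x)$, so \eqref{deriv} gives
\[0\le x-\psi(x)\le\frac{\Omega(x)}{1/6-x/20}.\]
For $x\le1.7$ this is at most $0.00403/0.0816<0.05$. For $1.7\le x\le2x_0$ it is at most $0.0031/0.0636<0.05$. Finally, substitution and integration by parts show that the integral in the statement equals
\[-\int_{x_0}^{2x_0}x\,\Omega'(x)\,dx=\int_{x_0}^{2x_0}\Omega(x)\,dx\ge ae^{t_0}\frac{3\omega}{1+\omega^2}-2\cdot10^{-6}>0.00255.\qedhere\]
\end{proof}

These numbers matter because $0.05^2<0.99\cdot0.00255$. This will verify the hypothesis of Lemma \ref{clique} where the two processes meet.

\subsection{An optimal scheme}

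Let $L=\lfloor\sqrt s\rfloor$ and $q=2^{1/(L-2)}$. Divide $(0,\infty)$ into the \emph{cells} $J_t=(Xq^{t-1},Xq^t]$, $t\in\mathbb Z$, and write $n_t=n(J_t)$. If $x\in J_{t+L}$ and $y\in J_t$, then $2q<x/y<2q^3$, so
\begin{equation}\label{demand}
x-2y\asymp x/L.
\end{equation}
A cell meeting $[u/2,0.51X]$ has $\mu(J_t)\ge s^{0.04}$. If it contains $xs$, then $(a)$ gives
\begin{equation}\label{ratio}
\frac{n_{t+L}}{n_t}=\frac{2\rho(2x)}{\rho(x)}+o(1),\quad\text{which is}\quad
\begin{cases}\text{at most }0.9&\text{if }x\ge1,\\ \text{between }1.3\text{ and }2.1&\text{if }x\le0.55.\end{cases}
\end{equation}
Let $x_\pm=x_0\pm\epsilon$, where the constant $\epsilon\in(0,0.01)$ is chosen in Lemma \ref{middle}.

\begin{construction}\label{pairing}
Set the parts in $U$ aside as unpaired leaders, and pair the others as follows.

\smallskip\noindent{\rm STEP 1.} For $i\le K$, give $\lambda_i$ the partner $\lambda_{j(i)}$.

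\smallskip\noindent{\rm STEP 2.} Go downwards through the cells $J_t\subset(2x_+s,X]$. Give each unused part in $J_t$ an unused partner in $J_{t-L}$.

\smallskip\noindent{\rm STEP 3.} Go upwards through the cells $J_t\subset(0,x_-s/2]$. Make each unused part in $J_t$ the partner of an unused part in $J_{t+L}$.

\smallskip\noindent{\rm STEP 4.} List the remaining parts as $z_1>\cdots>z_{2p}$, and give $z_i$ the partner $z_{p+i}$ for $i\le p$.
\end{construction}

By $(c)$, the partners in Step 1 lie below $X$ and in distinct cells. Steps 2 and 3 are then possible by \eqref{ratio}, and an even number of parts remains by $(b)$.

A cell $J_t\subset(2x_+s,0.51X]$ contains at least $n_t-n_{t+L}-1$ leaders from Step 2. A cell $J_t\subset(3u,x_-s]$ contains at least $n_{t-L}-n_{t-2L}$ leaders from Step 3. By \eqref{ratio},
\begin{equation}\label{dense}
\text{each of these cells contains at least $n_t/20$ such leaders.}
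\end{equation}

\begin{lemma}\label{middle}
If $\epsilon$ is small enough, the demands $g$ in Step 4 satisfy $\min g\ge cs$ and $(\max g)^2\le0.99\sum g$. Moreover $z_1\sim2x_+s$, and $z_p\sim x_*s$ for a constant $x_*\in(x_-,x_+)$.
\end{lemma}

\begin{proof}
Let $s\tilde A(x)$ count the leaders of Steps 1 and 2 above $xs$. Counting leaders and partners above $xs$ gives $\tilde A(x)+\tilde A(2x)=\Phi(x)+o(1)$ for fixed $x\ge2x_+$. Since $0\le\tilde A\le\Phi+o(1)$, iteration yields $\tilde A(x)\to A(x)$. Similarly, let $s\tilde B(x)$ count the leaders of Step 3 below $xs$. For $x\le x_-$ we have $\tilde B(x)+\tilde B(x/2)=\log2-\Phi(x/2)+o(1)$ and $0\le\tilde B(x)\le x$, so $\tilde B(x)\to B(x)$.

Give each point $z_i/s$ the mass $1/s$. By \eqref{AB}, the resulting measure converges to the one with positive density
\[2B'(2x)\text{ on }(x_-/2,x_-),\qquad\rho(x)\text{ on }(x_-,x_+),\qquad-A'(x)\text{ on }(x_+,2x_+).\]
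Half of its total mass is $\tau=\frac12\log2-A(2x_+)-B(x_-)$. The mass above $x_+$ is $A(x_+)-A(2x_+)$, and the mass below $x_-$ is $B(2x_-)-B(x_-)$. Both are less than $\tau$, by \eqref{deriv} and $\Omega(x_0)=\Omega(2x_0)=0$. So the median $x_*$ lies in $(x_-,x_+)$.

A leader near $xs$, with $x\in[x_*,2x_+]$, has its partner at $(\phi(x)+o(1))s$, uniformly, where $\phi$ is the continuous function such that $(\phi(x),x)$ has mass $\tau$. Thus $x>2\phi(x)$ exactly when the mass outside $(x/2,x)$ exceeds $\tau$. For $x\in[x_+,2x_-]$ that mass is $\tau+\Omega(x)>\tau$. Its derivative is $-2B'(2x)<0$ on $(x_*,x_+)$, and it is $-A'(x/2)/2>0$ on $(2x_-,2x_+)$. Hence $x-2\phi(x)>0$ on all of $[x_*,2x_+]$, and $\min g\ge cs$.

The limits of $\max g/s$ and $\sum g/s^2$ depend continuously on $\epsilon\ge0$, because the densities are bounded above and below. At $\epsilon=0$ we have $x_*=x_0$ and $2\phi=\psi$. Lemma \ref{numeric} now gives the remaining inequality for small $\epsilon$.
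\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(i)$]
Necessity is Proposition \ref{upper}. For sufficiency we build an admissible graph for the pairing of Construction \ref{pairing}.

\smallskip\noindent\emph{Blocks.} In decreasing order, the leaders are those of Steps 1, 2, 4 and 3, followed by $U$. The leaders of Step 4 form one block. Divide those of Steps 2 and 3 into blocks by intervals $(v,v']$ with $\sqrt2\le v'/v\le2$, the first being $(X/2,X]$ and the last $(2u,4u]$. All edges within a block are admissible.

By \eqref{demand}, the demands in the block $(v,v']$ are $\asymp vs^{-1/2}\ge cs^{0.1}$. By \eqref{dense}, this block has at least $cvs^{-0.46}$ leaders. So it satisfies $(\max g)^2=o(\sum g)$. Also, by \eqref{dense} and Lemma \ref{middle}, the first three leaders of each block exceed half the last leader of the preceding block. They can therefore be joined to it admissibly.

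\smallskip\noindent\emph{The leaders of Step 1.} Let $i\le K$. The only partners strictly between $\lambda_i$ and $\lambda_{j(i)}$ are $\lambda_{j(1)},\dots,\lambda_{j(i-1)}$. So $\lambda_i$ can be joined to exactly $j(i)-2i$ later leaders. These include $\lambda_{i+1},\dots,\lambda_{K+1}$, and those from $\lambda_{K+1}$ on lie in the first block. It can also be joined to all $i-1$ earlier leaders. If all these edges are used, its weight is
\[2(j(i)-2i)+i-1=g_i-\eta_i.\]

Insert all admissible edges at each $\lambda_i$ with $i\le K$ and $\eta_i>0$, and leave $\eta_i$ of its demand unmet. The remaining demand of $\lambda_{i_0}$ is then congruent to $\eta_{i_0}$ modulo $2$, and we leave $\chi$ of it unmet. For $i=K+1$, and for each $i_0<i\le K$ with $\eta_i<0$, join $\lambda_{i_0}$ to $\lambda_i$ if the remaining demand of $\lambda_i$ is odd.

Now each $\lambda_i$ with $i\le K$ and $\eta_i<0$ has an even remaining demand. By $(c)$, it is at least $g_i-2K-1>0$ and at most $g_i\le2(j(i)-2i-K)$. So we can meet it exactly by edges to leaders after $\lambda_{K+1}$ in the first block. The demands in that block have dropped by at most $K$, which is negligible, and the first of them is even.

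\smallskip\noindent\emph{Congruences.} Go down through the blocks. Join the last leader of the current block to a subset of the first three leaders of the next. Include the first of the three exactly when its demand is odd. Use the other two to make the total remaining demand of the current block divisible by $3$. In the last block, achieve divisibility by leaving $0$, $1$ or $2$ units of the last demand unmet.

Every block now satisfies the hypotheses of Lemma \ref{clique} with $\theta=0.995$, and no edge inside a block has been used. So all remaining demands in the blocks can be met exactly. By $(b)$, so can those in $U$. The total unmet demand lies between $w(H)$ and $w(H)+2$. Proposition \ref{model} therefore gives a scheme with $\lfloor(N-w(H))/3\rfloor$ double points.

\smallskip\noindent\emph{Smaller values of $d$.} Delete the edges outside $U$ one at a time, and then dissolve the pairs one at a time. Dissolving a pair lowers the number of double points by less than $\lambda_1$. The graph on $U$ has at least $cu^2>\lambda_1$ edges, so deleting some of them supplies all the intermediate values, and at the end all values down to $0$.
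\end{proof}

\section{Final remarks}

By Proposition \ref{typical}$(a)$, almost all $H$ have $\alpha\sim s\log2$. For these $H$, the right side of \eqref{old} is at most
\[\binom\alpha2=\left(\frac{18\log^22}{\pi^2}+o(1)\right)\frac N3,\qquad\frac{18\log^22}{\pi^2}=0.876\ldots,\]
while $D(H)=(1-o(1))N/3$. The limit $\binom\alpha2$ applies to every scheme on a reduced curve of degree $\alpha$, so multiple components are needed to reach the optimum.

We have not determined $D(H)$ exactly for every $H$, and the formula of Theorem \ref{main} does have exceptions. For $\lambda=(2n-1,n)$ with $n$ large, $D(H)\ge1$ but $w(H)>N$. On the exceptional set, which has density zero, our result is the estimate of Theorem \ref{all}.

\end{document}
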